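\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,hmargin=29mm,top=25mm,bottom=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\K}{\mathcal K}\newcommand{\Zs}{\mathcal Z}
\newcommand{\Qs}{\mathcal Q}\newcommand{\Fs}{\mathcal F}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\id}{\mathrm{id}}
\newcommand{\dr}{\operatorname{dr}}\newcommand{\rank}{\operatorname{rank}}
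\newcommand{\diag}{\operatorname{diag}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\TT}{\widetilde T}

\begin{document}
\title[Decomposition rank and local subhomogeneity]{Decomposition rank and local subhomogeneity in extensions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unital, $\mathcal Z$-stable $C^*$-algebra of real rank zero and decomposition rank one which is not locally subhomogeneous. It is an extension of a simple AT algebra by an AF algebra. A second example has real rank zero, stable rank one and decomposition rank one. The same obstruction applies to the discrete Heisenberg group. In the other direction, we prove that a unital full extension of a locally subhomogeneous algebra by a stable, stably finite, classifiable algebra is locally subhomogeneous if and only if the traces of the ideal vanish on the image of the index map.
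\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition rank and local subhomogeneity are two ways of saying that a nuclear $C^*$-algebra is assembled from matrices. For algebras absorbing the Jiang--Su algebra $\Zs$, the second implies the first, by a theorem of Elliott, Niu, Santiago and Tikuisis \cite{ENST}. For simple, separable, unital algebras satisfying the universal coefficient theorem (UCT), the converse follows from classification \cite{Ell,EGLN}. Extensions are the natural place to test the converse without simplicity.

Brown and Dadarlat used quasidiagonality to find extensions of real rank zero which are not ASH \cite{BD}. Recently Liu and Zhang constructed a unital, $\Zs$-stable extension of a simple AT algebra by an AF algebra which has real rank zero and is strongly quasidiagonal, but is not locally subhomogeneous \cite{LZ}. Their obstruction is a trace on the ideal which does not vanish on the image of the index map. Eckhardt used traces of the same kind to obtain strongly quasidiagonal algebras of infinite decomposition rank \cite{Eck}, and his argument shows that this obstruction never occurs when the decomposition rank is finite (Lemma~\ref{lem:eck}). Our first result rests on a different obstruction.

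\begin{mainthm}\label{thm:A}
There is a separable, unital, $\Zs$-stable $C^*$-algebra of real rank zero and decomposition rank one which is not locally subhomogeneous. It is an extension of a simple AT algebra by an AF algebra, and all of its primitive quotients are ASH.
\end{mainthm}

Finite decomposition rank implies nuclearity and strong quasidiagonality \cite[Theorem~5.3]{KW}, so Theorem~\ref{thm:A} strengthens the third main theorem of \cite{LZ}. The value one is optimal, since separable algebras of decomposition rank zero are AF. We know of no earlier example of finite decomposition rank which is not locally subhomogeneous. For the classification and nuclear dimension of extensions with an AF ideal and an AT quotient of real rank zero, see \cite{AFAT}.

To construct the algebra we glue two copies of the disk block of \cite{LZ} along their common quotient. This produces a Bott class which vanishes on each copy. Almost commuting matrices, in the manner of Voiculescu \cite{Voi83} and Choi \cite{Choi}, give the class nonzero rank, and we show that representations of bounded dimension cannot reproduce this. The Bott class owes its existence to a nonzero index map. If ranks are counted modulo two, the index map is no longer needed.

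\begin{mainthm}\label{thm:B}
There is a separable, unital $C^*$-algebra of real rank zero, stable rank one and decomposition rank one which is not locally subhomogeneous. It is an extension of a simple AH algebra by an AF algebra.
\end{mainthm}

The first algebra does not have stable rank one, and the second is not $\Zs$-stable. We do not obtain an example with both properties.

The obstruction also occurs in group algebras. The $C^*$-algebra of a finitely generated nilpotent group has finite decomposition rank \cite{EGM}, but it is locally subhomogeneous only in the obvious case.

\begin{mainthm}\label{thm:C}
Let $\Gamma$ be a finitely generated nilpotent group. Then $C^*(\Gamma)$ is locally subhomogeneous if and only if $\Gamma$ is virtually abelian.
\end{mainthm}

The extensions of \cite{LZ} are norm-full and have a stable simple ideal. Our last result shows that in this setting the necessary condition of \cite[Corollary~5.5]{LZ} is also sufficient. No hypothesis on real rank or on torsion in $K$-theory is needed, and the ideal may be projectionless. We call a $C^*$-algebra \emph{classifiable} if it is separable, simple, nuclear and $\Zs$-stable and satisfies the UCT.

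\begin{mainthm}\label{thm:D}
Let $0\to I\to E\to B\to0$ be a unital norm-full extension. Suppose that $I$ is stable, stably finite and classifiable, and that $B$ is separable and locally subhomogeneous. The following are equivalent.

{\rm(i)} $E$ is locally subhomogeneous.

{\rm(ii)} $E\otimes\Zs$ has finite decomposition rank.

{\rm(iii)} Every densely defined lower semicontinuous trace on $I$ vanishes on the image of the index map $\delta_1\colon K_1(B)\to K_0(I)$.
\end{mainthm}

Section~\ref{sec:pre} records the results we quote. In Section~\ref{sec:double} we construct the doubled algebras and compute their decomposition rank. Section~\ref{sec:rank} contains the obstruction and the proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. In Section~\ref{sec:model} we build an inductive limit decomposition of a classifiable ideal adapted to a given quotient, and in Section~\ref{sec:full} we use it to prove Theorem~\ref{thm:D}.

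\section{Preliminaries}\label{sec:pre}

We write $\K$ for the compact operators, $\Qs$ for the universal UHF algebra and $\Tr$ for the unnormalized trace on matrices. We put $SA=C_0((0,1),A)$. The algebra obtained by adjoining a new unit is $A^+$, and $\epsilon\colon A^+\to\CC$ is the scalar part. Maps are applied entrywise to matrices. Finite-dimensional representations may be degenerate, and $\kappa_*\colon K_0(A)\to\Z$ is the rank map of such a representation $\kappa$.

\begin{definition}
A $C^*$-algebra is \emph{subhomogeneous} if its irreducible representations have bounded dimension. Inductive limits of such algebras are called \emph{ASH}. An algebra is \emph{locally subhomogeneous} if each finite subset lies arbitrarily close to a subhomogeneous subalgebra.
\end{definition}

Subhomogeneity passes to subalgebras, quotients and extensions. Local subhomogeneity passes to quotients.

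\begin{definition}[\cite{KW}]
The \emph{decomposition rank} $\dr(A)$ is the least $n$ such that $\id_A$ is a point-norm limit of compositions $A\to F_0\oplus\dots\oplus F_n\to A$ of completely positive contractions, where each $F_i$ is finite-dimensional and the second map has order zero on each $F_i$.
\end{definition}

\begin{proposition}[{\cite[Theorems~A and~B]{ENST}}]\label{prop:enst}
{\rm(i)} A locally subhomogeneous, $\Zs$-stable $C^*$-algebra has decomposition rank at most two.

{\rm(ii)} Each finite subset of a unital subhomogeneous $C^*$-algebra lies arbitrarily close to a subalgebra which is a noncommutative cell complex.
\end{proposition}

A noncommutative cell complex is obtained from a finite-dimensional algebra by finitely many extensions with ideals $C_0(\R^n,M_k)$. In particular, its $K$-theory is finitely generated.

\begin{definition}
Let $\TT(A)$ be the cone of densely defined lower semicontinuous traces on $A$, with the topology of pointwise convergence on the Pedersen ideal. Each $\tau\in\TT(A)$ induces a map $\tau_*\colon K_0(A)\to\R$. The \emph{invariant} of $A$ consists of $K_0(A)$, $K_1(A)$, $\TT(A)$ and this pairing.
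\end{definition}

\begin{proposition}\label{prop:class}
Two stable, stably finite, classifiable $C^*$-algebras with isomorphic invariants are isomorphic.
\end{proposition}

This is the classification theorem. See \cite{GLN,EGLN,TWW,CETWW} for algebras with a nonzero projection and \cite{GL,CE} for the others. The first case occurs exactly when some $K_0$-class is strictly positive on all nonzero traces, and every such class is represented by a projection \cite[Appendix~A]{EGLN0}.

\begin{definition}
An extension $0\to I\to E\to B\to0$ with Busby invariant $\beta\colon B\to\mathcal M(I)/I$ is \emph{unital} if $E$ is unital. It is \emph{norm-full} if $\beta(b)$ is full for each $b\ne0$, and \emph{unitizably full} if the same holds for the unital extension of $\beta$ to $B^+$. We denote the exponential and index maps by $\delta_0$ and $\delta_1$.
\end{definition}

A unital extension of a simple algebra by a stable one is always norm-full.

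\begin{proposition}\label{prop:perm}
Let $0\to I\to E\to B\to0$ be an extension of separable $C^*$-algebras.

{\rm(i)} If $I$ has an approximate unit of projections which is quasicentral in $E$, then $\dr(E)=\max\{\dr(I),\dr(B)\}$ \cite[Proposition~6.1]{KW}.

{\rm(ii)} If $I$ and $B$ have real rank zero and $\delta_0=0$, then $E$ has real rank zero. If they have stable rank one, then $E$ has stable rank one exactly when $\delta_1=0$ \cite[Proposition~4]{LR}.

{\rm(iii)} If $I$ and $B$ are both AF, or both $\Zs$-stable, then so is $E$ \cite{BrownAF}, \cite[Theorem~4.3]{TW}.
\end{proposition}

A separable $\Zs$-stable algebra has the corona factorization property \cite{Ror,OPR}. The Elliott--Kucerovsky theorem \cite{EK}, in the form given by Gabe \cite[Theorem~2.6]{Gabe}, therefore yields the following.

\begin{proposition}\label{prop:absorb}
Let $I$ be separable, stable and $\Zs$-stable, and let $B$ be separable and nuclear. Unitizably full extensions of $B$ by $I$ are absorbing. Hence two such extensions with the same class in $KK^1(B,I)$ have isomorphic middle algebras.
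\end{proposition}

We use two further facts about $KK$-theory \cite[Theorem~1.12 and Proposition~7.13]{RS}. For an inductive sequence of separable nuclear algebras $V_m$, the map $KK(\varinjlim V_m,M)\to\varprojlim KK(V_m,M)$ is onto. If $C$ is in the bootstrap class and has finitely generated $K$-theory, then $KK(C,-)$ commutes with inductive limits.

\section{A doubling construction}\label{sec:double}

Throughout this section $(X,Y)$ is a pair of nonempty connected finite CW complexes of dimension at most three, with $X/Y$ homotopy equivalent to $S^2$. Let $W=X_+\cup_YX_-$ be two copies of $X$ glued along $Y$.

\begin{example}\label{ex:block}
Let $C$ consist of the pairs $b=(f_+,f_-)$ in $C(X,M_2)\oplus C(X,M_2)$ such that
\[
 f_\pm|_Y=\diag(a_\pm,h)\qquad\text{for some }a_+,a_-\in\CC,\ h\in C(Y).
\]
When $X$ is the disk and $Y$ is its boundary, this is the double of the first block in \cite[Example~3.1]{LZ}. The projections
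\[
 e_0=(e_{22},e_{22}),\qquad e_+=(e_{11},0),\qquad e_-=(0,e_{11})
\]
sum to $1$, and $e_0Ce_0\cong C(W)$, $e_\pm Ce_\pm\cong C(X/Y)$. The ideal generated by $e_\pm$ is $J_\pm=\{b:f_\mp=0\}$, and $C/(J_+\oplus J_-)=C(Y)$. There is a unital homomorphism
\begin{equation}\label{eq:R}
 R\colon C\longrightarrow C(W,M_3)
\end{equation}
given by $f_+\oplus a_-$ on $X_+$ and $f_-\oplus a_+$ on $X_-$, with the coordinates ordered so that both equal $\diag(a_+,a_-,h)$ on $Y$. On $e_0Ce_0=C(W)$ it is a corner embedding.

Fix a metric on $X$. A \emph{partition of mesh $\eta$} is a finite partition of unity $(w_j)$ on $X$, together with points $x_j$, such that the support of $w_j$ lies within $\eta$ of $x_j$, and $w_j|_Y=0$ unless $x_j\in Y$. Such partitions exist for every $\eta>0$. Given one, put
\[
 \sigma_\pm(b)=\bigoplus_jf_\pm(x_j)\in M_d .
\]
Let $\sigma_0$ be a direct sum of $d$ characters $b\mapsto h(x_j)$, in which every $x_j\in Y$ occurs. Then
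\[
 \mu\colon C\to M_d(C),\qquad
 \mu(b)=\sigma_0(b)\otimes e_0+\sigma_+(b)\otimes e_++\sigma_-(b)\otimes e_-
\]
is a unital homomorphism with finite-dimensional range, and $\mu(J_\pm)\subset M_d(J_\pm)$.
\end{example}

The next lemma combines the shift in Voiculescu's proof of the homotopy invariance of quasidiagonality \cite{Voi91} with the splitting $1=t+(1-t)$ familiar from the work of Matui and Sato \cite{MS}.

\begin{lemma}\label{lem:two}
Let $\Fs\subset C$ be finite and let $\varepsilon>0$. If the mesh is small enough and $m$ is large enough, there are completely positive order zero maps $\theta_0,\theta_1\colon\mu(C)\to M_{md+1}(C)$ with $\theta_0(1)+\theta_1(1)\le1$ and
\[
 \|\theta_0(\mu(b))+\theta_1(\mu(b))-\mu(b)^{\oplus m}\oplus b\|<\varepsilon\qquad(b\in\Fs).
\]
\end{lemma}

\begin{proof}
Put $w=\sum_{x_j\in Y}w_j$, so that $w|_Y=1$. We define columns $v_\pm$ and $v_0$ of length $d$, with entries in $e_\pm C$ and $e_0C$ respectively. For each $x_j\notin Y$, the two entries of $v_\pm$ belonging to the summand $f_\pm(x_j)$ are the elements $w_j^{1/2}e_{11}$ and $w_j^{1/2}e_{12}$ of $J_\pm$. In one coordinate where $\sigma_\pm$ is the character $a_\pm$, the entry of $v_\pm$ is $w^{1/2}e_\pm$. For each $x_j\in Y$, in one coordinate where $\sigma_0$ is $h(x_j)$, the entry of $v_0$ is $w_j^{1/2}e_0$. All other entries are zero. For $v=v_0+v_++v_-$ we obtain
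\[
 v^*\mu(b)v=\Bigl(\sum_jw_jf_+(x_j),\ \sum_jw_jf_-(x_j)\Bigr).
\]
Thus $v^*v=1$, and $v^*\mu(b)v\to b$ as the mesh tends to zero. Applying this to $b$ and $b^*b$ shows that $\|\mu(b)v-vb\|\to0$. Choose the mesh so that this norm is less than $\varepsilon/8$ on $\Fs\cup\Fs^*$. The projection $P=vv^*$ then satisfies $\|[P,\mu(b)]\|<\varepsilon/4$ for $b\in\Fs$.

Define an isometry of Hilbert $C$-modules $U\colon(C^d)^m\to(C^d)^m\oplus C$ by
\[
 U(\xi_1,\dots,\xi_m)=\bigl((1-P)\xi_1,\ (1-P)\xi_2+P\xi_1,\ \dots,\ (1-P)\xi_m+P\xi_{m-1},\ v^*\xi_m\bigr).
\]
Write $\Psi(b)=\mu(b)^{\oplus m}\oplus b$. Estimating the diagonal and the subdiagonal separately gives
\[
 \|U\mu(b)^{\oplus m}-\Psi(b)U\|<\varepsilon/2\qquad(b\in\Fs).
\]
Let $t$ act as the scalar $j/m$ on the $j$th copy of $C^d$. Then
\[
 UtU^*=(t\oplus1)-\tfrac1m(P^{\oplus m}\oplus0).
\]
The maps $\theta_0(y)=Uy^{\oplus m}tU^*$ and $\theta_1(y)=y^{\oplus m}(1-t)\oplus0$ have order zero, and $\theta_0(1)+\theta_1(1)\le1$. For $b\in\Fs$, the element $\theta_0(\mu(b))$ is within $\varepsilon/2+\|b\|/m$ of $\Psi(b)(t\oplus1)$, while $\theta_1(\mu(b))=\Psi(b)((1-t)\oplus0)$. Adding these proves the lemma.
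\end{proof}

\begin{example}\label{ex:limit}
Put $B_n=M_{k_n}(C)$, with $k_1=1$, and let $B$ be the limit under the unital injections
\[
 \psi_n=\id_{M_{k_n}}\otimes(\mu_n^{\oplus m_n}\oplus\id_C)\colon B_n\longrightarrow B_{n+1}.
\]
We choose these maps inductively, together with increasing finite sets $\Fs_n\subset B_n$ whose union is dense in $B$. The partition defining $\mu_n$ has mesh less than $1/n$, and $m_n\ge n$. We also require the conclusion of Lemma~\ref{lem:two} for the matrix entries of the elements of $\Fs_n$, with $\varepsilon=1/(nk_n^2)$. Put
\[
 I_\pm=\varinjlim M_{k_n}(J_\pm),\qquad D=B/(I_+\oplus I_-).
\]
\end{example}

\begin{proposition}\label{prop:B}
The algebra $B$ is ASH and $\dr(B)\le1$. The ideals $I_\pm$ are simple, nonelementary and AF. The quotient $D=\varinjlim M_{k_n}(C(Y))$ is simple and has real rank zero and stable rank one.
\end{proposition}

\begin{proof}
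By Arveson's theorem, $\id\otimes\mu_n\colon B_n\to M_{k_n}(\mu_n(C))$ extends to a unital completely positive map on $B$. Its composition with $\id\otimes(\theta_0+\theta_1)$ is within $1/n$ of the identity on $\Fs_n$. Hence $\dr(B)\le1$.

The image $p_\pm$ of $e_\pm\in B_1$ is full in $I_\pm$. The algebras $p_\pm I_\pm p_\pm$ and $D$ are limits of matrix algebras over $C(X/Y)$ and $C(Y)$, of the kind considered by Goodearl \cite{Goo}. Each connecting map is the direct sum of one copy of the identity and at least $m_n$ point evaluations. The evaluation points become dense, so every nonzero element of a stage becomes full at a later stage, and the limits are simple. The identity summand has relative size at most $1/m_n$ and its complement has finite-dimensional range, so projections separate the traces of each limit. By \cite[Theorems~1 and~2]{BDR}, the limits have stable rank one and real rank zero.

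Since $X/Y\simeq S^2$, the corner $p_\pm I_\pm p_\pm$ has trivial $K_1$-group and torsion-free $K_0$-group. As in \cite[Proposition~3.2]{LZ}, it is AF by \cite{EHS} and the classification theorem of \cite{EG}. It is infinite-dimensional and stably isomorphic to $I_\pm$, so $I_\pm$ has the stated properties.
\end{proof}

\section{A rank obstruction}\label{sec:rank}

\begin{proposition}\label{prop:rank}
Let $A$ be unital and locally subhomogeneous. Let $N_1\subset N_2\subset\cdots$ and $L_1,\dots,L_r$ be ideals of $A$ with
\[
 \overline{\textstyle\bigcup_nN_n}=L_1\cap\dots\cap L_r .
\]
Let $k\ge0$, and suppose that the image of $g\in K_0(A)$ in $K_0(A/L_i)$ belongs to $kK_0(A/L_i)$ for each $i$. Then there is $n$ such that $\kappa_*(g)\in k\Z$ for every finite-dimensional representation $\kappa$ of $A/N_n$. If $k=0$, then $n$ can be chosen so that every tracial state of $A/N_n$ vanishes on $g$.
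\end{proposition}

\begin{proof}
Write $g=[p]-[q]$. For each $i$ there are projections $e_i,f_i,s_i$ over $A/L_i$ and a partial isometry over $A/L_i$ implementing
\[
 p\oplus f_i^{\oplus k}\oplus s_i\sim q\oplus e_i^{\oplus k}\oplus s_i .
\]
Choose a separable unital subhomogeneous subalgebra $S\subset A$ which nearly contains the entries of $p$, $q$ and of lifts of these finitely many matrices. By functional calculus, the projections and partial isometries can be perturbed to ones over $S$ and $S/(S\cap L_i)$ satisfying the same relations. Thus $g$ is the image of a class $g'\in K_0(S)$ whose image in $K_0(S/(S\cap L_i))$ is a multiple of $k$ for every $i$.

We claim that, for some $n$, every irreducible representation $\kappa$ of $S/(S\cap N_n)$ satisfies $\kappa_*(g')\in k\Z$. Otherwise choose a counterexample $\kappa_n$ for each $n$. Since $S$ is separable and subhomogeneous, a subsequence has constant dimension and converges pointwise to a representation $\kappa$ of $S$. Close projections have the same rank, so $\kappa_*(g')\notin k\Z$. On the other hand,
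\[
 \|\kappa(a)\|\le\lim_n\|a+N_n\|=\|a+L_1\cap\dots\cap L_r\|\qquad(a\in S).
\]
Primitive ideals are prime, so each irreducible summand of $\kappa$ vanishes on some $S\cap L_i$. This gives $\kappa_*(g')\in k\Z$, a contradiction.

A finite-dimensional representation of $A/N_n$ restricts to a sum of irreducible representations of $S/(S\cap N_n)$. A tracial state restricts to an integral of their normalized traces. Both assertions now follow from the claim.
\end{proof}

For a self-adjoint matrix $a$ close to a projection, write $\langle a\rangle$ for its spectral projection on $(1/2,\infty)$. The following lemma is well known; compare \cite{Choi}.

\begin{lemma}\label{lem:spin}
There are asymptotically multiplicative unital completely positive maps $\nu_j\colon C(S^2)\to M_j$ and a generator $\mathfrak b$ of $\widetilde K^0(S^2)$ with the following property. If $p,q$ are projections over $C(S^2)$ and $[p]-[q]=c\,\mathfrak b$, then $\rank\langle\nu_j(p)\rangle-\rank\langle\nu_j(q)\rangle=c$ for all large $j$.
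\end{lemma}

\begin{proof}
Let $Z_1,Z_2,Z_3\in M_j$ be the spin matrices of spin $s=(j-1)/2$. They are self-adjoint, $\sum Z_l^2=s(s+1)$, and $[Z_1,Z_2]=iZ_3$ cyclically. After division by $\sqrt{s(s+1)}$ they define a unital homomorphism $C(S^2)\to\prod M_j/\bigoplus M_j$. Let $(\nu_j)$ be a unital completely positive lift.

With the Pauli matrices $\varsigma_l$, the operator $\sum\varsigma_l\otimes Z_l$ has eigenvalues $s$ and $-s-1$, with multiplicities $j+1$ and $j-1$. Let $\mathfrak b$ be the class of the Bott projection $\frac12(1+\sum x_l\varsigma_l)$ minus $[1]$. The induced map $K^0(S^2)\to\prod\Z/\bigoplus\Z$ sends $\mathfrak b$ to the constant sequence $1$, which proves the lemma.
\end{proof}

\begin{example}\label{ex:A}
Return to the algebra $B$ of Example~\ref{ex:limit}. Let $g=[p]-[q]\in\widetilde K^0(W)$, and let $\gamma\colon S^2\to W$ be continuous, with $\gamma^*g=c\,\mathfrak b$. Regard $p$ and $q$ as projections over $e_0Ce_0\subset B_1$.

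The class $g$ has rank zero in every finite-dimensional representation of $C$, so $(\mu_n)_*(g)=0$. Its image in $K_0(B_n)=K_0(C)$ is therefore $g$ for every $n$. By \eqref{eq:R}, the homomorphism
\[
 R_n=\id\otimes(\gamma^*\circ R)\colon B_n\to M_{3k_n}(C(S^2))
\]
sends it to $c\,\mathfrak b$. Compose $R_n$ with $\nu_j$ for a large $j$ and extend to $B$ by Arveson's theorem. This gives unital completely positive maps $\varphi_n\colon B\to M_{l_n}$ which are multiplicative within $1/n$ on $\Fs_n$ and satisfy
\begin{equation}\label{eq:c}
 \rank\langle\varphi_n(p)\rangle-\rank\langle\varphi_n(q)\rangle=c .
\end{equation}
For $\mathcal U=\CC$ or $\mathcal U=\Qs$, define
\[
 A=\Bigl\{(b,(a_n))\in B\oplus\prod_n(M_{l_n}\otimes\mathcal U):\|a_n-\varphi_n(b)\otimes1\|\to0\Bigr\}.
\]
Since $(\varphi_n)$ is asymptotically multiplicative, $A$ is a separable unital $C^*$-algebra and
\begin{equation}\label{eq:ext}
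 0\longrightarrow\bigoplus_nM_{l_n}\otimes\mathcal U\longrightarrow A\longrightarrow B\longrightarrow0
\end{equation}
is exact. Let $N_n=\bigoplus_{j<n}M_{l_j}\otimes\mathcal U$, and let $L_\pm$ be the preimage of $I_\pm$. Then $\overline{\bigcup N_n}=L_+\cap L_-$.

The projection $(p,(\langle\varphi_n(p)\rangle\otimes1)_n)$ and its analogue for $q$ define a class $\tilde g\in K_0(A)$. Its image in $K_0(A/L_\mp)$ is the image of $g|_{X_\pm}\in K^0(X)$, because the map $C(W)\to B/I_\mp$ factors through restriction to $X_\pm$.
\end{example}

\begin{proposition}\label{prop:A}
The algebra $A$ is an extension of $D$ by an AF algebra. It has real rank zero and decomposition rank at most one, and its primitive quotients are ASH.
\end{proposition}

\begin{proof}
We use Propositions~\ref{prop:perm} and~\ref{prop:B}. The ideal $L_++L_-$ is an extension of AF algebras and hence is AF. Its $K_1$-group vanishes, so $A$ has real rank zero. The units of the $N_n$ are central in $A$, so \eqref{eq:ext} gives $\dr(A)\le1$. A primitive quotient of $A$ is either some $M_{l_n}\otimes\mathcal U$ or a quotient of $B$.
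\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be the closed disk and $Y=\T$, so that $W=S^2$. Take $g=\mathfrak b$, $\gamma=\id$ and $\mathcal U=\Qs$. Then $D$ is a simple AT algebra. The algebras $I_\pm$ and $D$ absorb $\Zs$ \cite[Corollary~3.1]{TWASH}, as does the ideal in \eqref{eq:ext}. Hence $A$ is $\Zs$-stable.

The class $g$ vanishes on both hemispheres, so $\tilde g$ vanishes in $K_0(A/L_\pm)$. By \eqref{eq:c}, the trace of $M_{l_n}\otimes\Qs$ defines a tracial state of $A/N_n$ with value $1/l_n$ on $\tilde g$. Proposition~\ref{prop:rank}, with $k=0$, shows that $A$ is not locally subhomogeneous. In particular $A$ is not AF, so $\dr(A)=1$. Proposition~\ref{prop:A} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Y=\R P^2$, and let $X$ be the mapping cylinder of the map $\R P^2\to S^2$ which collapses $\R P^1$. Then $X\simeq S^2$, and $X/Y$ is homotopy equivalent to the suspension of $\R P^1$, that is, to $S^2$. Let $\mathcal L$ be the pullback of the Hopf bundle to $X$. Its first Chern class restricts to the nonzero element of $H^2(Y;\Z)=\Z/2$. Thus $\mathcal L^{\otimes2}|_Y$ is trivial, and we may glue $\mathcal L^{\otimes2}$ on $X_+$ to the trivial line bundle on $X_-$. Call the result $\mathcal N$, and put $g=[\mathcal N]-1$. Then
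\[
 g|_{X_+}=2([\mathcal L]-1),\qquad g|_{X_-}=0 .
\]

The class $c_1(\mathcal N)$ is not divisible by two. Indeed, since $H^2(X;\Z)=\Z$, half of it would restrict to $c_1(\mathcal L)$ on $X_+$ and to zero on $X_-$, and these disagree on $Y$. By van Kampen's theorem $W$ is simply connected, so $H^2(W;\Z)=\Hom(\pi_2(W),\Z)$. Hence there is a map $\gamma\colon S^2\to W$ with $\gamma^*g=c\,\mathfrak b$ and $c$ odd.

Form $A$ with $\mathcal U=\CC$. The class $\tilde g$ is divisible by two in $K_0(A/L_\pm)$, but has odd rank in the representation $A/N_n\to M_{l_n}$. By Proposition~\ref{prop:rank} with $k=2$, the algebra $A$ is not locally subhomogeneous. Proposition~\ref{prop:A} gives real rank zero and decomposition rank one. Finally $K^1(\R P^2)=0$, so $K_1(D)=0$, and $A$ has stable rank one by Proposition~\ref{prop:perm}.
\end{proof}

\begin{remark}
By \eqref{eq:ext}, a quasidiagonal extension of an ASH algebra by an AF algebra need not be locally subhomogeneous. The obstruction in the proof of Theorem~\ref{thm:A} also applies to $A\otimes\Qs$, whose Cuntz semigroup is unperforated. It is therefore not detected by the failure of near unperforation studied in \cite{LZ}.
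\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Gamma$ is virtually abelian, then $C^*(\Gamma)$ is subhomogeneous. Suppose that it is not, and let $(\Gamma_i)$ be the lower central series. If $\Gamma_2/\Gamma_3$ were finite, all later factors would be finite, and so would $\Gamma_2$. A finitely generated group with finite commutator subgroup is virtually abelian, so $\Gamma_2/\Gamma_3$ is infinite. Passing to a quotient, we may assume that the commutator subgroup is central and infinite cyclic, with generator $z$. Choose $u,v\in\Gamma$ with $uvu^{-1}v^{-1}=z^m$ and $m\ne0$.

For a small $\eta>0$, let $A$ be the quotient of $C^*(\Gamma)$ obtained by restricting the spectrum of $z$ to $\{e^{2\pi it}:|t|\le\eta\}$. Let $N_n\subset A$ be the kernel of the further restriction to $|t|\le\eta/n$. The unitaries $u,v$ almost commute in $A$, so they have a Bott class $g\in K_0(A)$. With a suitable sign convention, Exel's formula \cite{Exel}, \cite[Theorem~3.6]{Lin} states that
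\[
 \tau_*(g)=\frac1{2\pi i}\,\tau\bigl(\log(uvu^*v^*)\bigr)
\]
for every tracial state $\tau$ of $A$.

The quotient $A/\overline{\bigcup N_n}=C^*(\Gamma/\langle z\rangle)$ is commutative, and $g$ has rank zero at each of its characters. Hence $g$ vanishes on the members of a finite closed cover of its spectrum. This provides ideals $L_i$ as in Proposition~\ref{prop:rank}, with $k=0$. However, the character $z\mapsto e^{2\pi i\eta/n}$, extended by zero outside $\langle z\rangle$, defines a tracial state of $A/N_n$ with value $m\eta/n\ne0$ on $g$. So neither $A$ nor $C^*(\Gamma)$ is locally subhomogeneous.
\end{proof}

\section{Subhomogeneous models for the ideal}\label{sec:model}

In this section $B$ is any separable subhomogeneous $C^*$-algebra with finitely generated $K$-theory, and $I$ is stable, stably finite and classifiable. We will write $I$ as a limit of subhomogeneous algebras so that every class in $KK(SB,I)$ annihilated by traces is given by a homomorphism into a finite stage. We begin with a version which ignores traces and simplicity.

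\begin{lemma}\label{lem:V}
Let $G_0,G_1$ be countable abelian groups. There is an increasing sequence of separable subhomogeneous algebras $V_m$, each of them a suspension, whose limit $V$ satisfies $K_i(SV)\cong G_i$, and such that every element of $KK(SB,SV)$ is the class of a homomorphism $SB\to SV_m$ for some $m$.
\end{lemma}

\begin{proof}
Choose $M$ in the bootstrap class with $K_i(SM)\cong G_i$. By the UCT, $KK(SB,SM)$ is countable. The unitary $S^3\cong SU(2)\subset M_2$ defines an injective homomorphism $C_0(\R)\to M_2(C_0(\R^3))$ which is a $KK$-equivalence. Tensoring with it, we see that for every suspension $U$ the Bott equivalence is given by an embedding $U\to M_2(S^2U)$.

Starting from $V_0=0$, we construct the $V_m$ together with compatible classes $\xi_m\in KK(V_m,M)$. There are three kinds of step.

(a) Given $y\in K_i(M)$, add a direct summand $C_0(\R^2)$ or $C_0(\R)$ and send its generator to $y$.

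(b) Given $\alpha\in KK(SB,SM)$, add a direct summand $M_2(S^2B)$. Its suspension receives the Bott embedding of $SB$. Choose $\xi_{m+1}$ on this summand so that the composite class is $\alpha$.

(c) Given $x\in K_i(V_m)$ with $(\xi_m)_*(x)=0$, represent $x$ by a homomorphism $f\colon P\to M_k(V_m)$. Here $P=C_0(\R)$ if $i=1$. If $i=0$, then $P$ is Cuntz's algebra $q\CC$, which is subhomogeneous and $KK$-equivalent to $\CC$ \cite{Cuntz}. The mapping cone $C_f$ is subhomogeneous and contains $SM_k(V_m)$ as an ideal. Since $\xi_m\circ[f]=0$, the Puppe sequence shows that $S\xi_m$ extends to $C_f$. Put $V_{m+1}=M_2(SC_f)$, with the embedding
\[
 V_m\to M_2(S^2V_m)\subset M_2(SC_f).
\]
This embedding kills $x$, and $\xi_m$ extends along it.

By a diagonal enumeration, we can treat every $y$, every $\alpha$, and the image of every $x$ which arises at some stage. Choose $\xi\in KK(V,M)$ restricting to each $\xi_m$. By (a) and (c) it induces an isomorphism on $K$-theory, so it is a $KK$-equivalence. The last assertion then follows from (b).
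\end{proof}

The blocks below are generalized mapping tori, as in Elliott's range theorem \cite{Ell}. The finite-dimensional quotients will carry all the traces, and their $K_0$-groups will converge to a rational vector space.

\begin{example}\label{ex:model}
Put $G=K_0(I)$. The cone $\TT(I)$ has a base $\Delta$ which is a metrizable Choquet simplex. Let $\rho\colon G\to\Aff(\Delta)$ be the pairing. Choose a countable dense $\Q$-subspace $H\subset\Aff(\Delta)$ containing $\rho(G)$ and $1$. With the strict order, $H$ is a noncyclic simple dimension group, and the cone of positive homomorphisms $H\to\R$ is $\TT(I)$ \cite{EHS}. Fix a presentation of $H$ as a limit of simplicial groups in which all multiplicities from a given stage to later stages tend to infinity.

The map $\Ext(H,\ker\rho)\to\Ext(\rho(G),\ker\rho)$ is onto. So there is an abelian group $\widetilde G\supset G$ with a surjection $\tilde\rho\colon\widetilde G\to H$ which extends $\rho$ and has the same kernel. Apply Lemma~\ref{lem:V} twice to obtain $V^a$ and $V^b$ with
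\begin{align*}
 K_0(SV^a)&=\ker\rho,& K_1(SV^a)&=K_1(I),\\
 K_0(SV^b)&=0,& K_1(SV^b)&=K_0(V^b)=H/\rho(G).
\end{align*}
Put $V_m=V^a_m\oplus V^b_m$ and $V=V^a\oplus V^b$. This sequence also has the last property in Lemma~\ref{lem:V}.

Let $F$ be finite-dimensional, and let $\varphi\colon F\to M_d((V^b_m)^+)$ be a homomorphism whose scalar part $\varphi^0=\epsilon\varphi$ is injective. Define the subhomogeneous algebra
\[
 T(\varphi)=\{(f,a)\in C([0,1],M_d(V_m^+))\oplus F:f(0)=\varphi^0(a),\ f(1)=\varphi(a)\}.
\]
The quotient map $\pi(f,a)=a$ has kernel $SM_d(V_m^+)$, and the exponential map is $\varphi_*-\varphi^0_*$ up to sign. An irreducible representation of $T(\varphi)$ either factors through $\pi$ or has the form
\begin{equation}\label{eq:irr}
 (f,a)\mapsto\omega(f(t)),\qquad0<t<1,\quad\omega\text{ an irreducible representation of }V_m^+.
\end{equation}
Letting $t$ tend to $0$, we see that every finite-dimensional representation is homotopic to one which factors through $\pi$.

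To \emph{pad} $\varphi$ means to replace it by $\varphi\oplus\theta$, where $\theta$ is a representation of $F$ by scalar matrices. There is then an embedding $T(\varphi)\to T(\varphi\oplus\theta)$, given by $(f,a)\mapsto(f\oplus\theta(a),a)$.

We construct blocks $T_n=T(\varphi_n)$ over $V_{m_n}$, with $m_n\to\infty$, and embeddings $\psi_n\colon T_n\to T_{n+1}$. Along the way we choose increasing finite sets $\Fs_n\subset T_n$ with dense union in the limit. Each $K_0(F_n)$ is a stage of the presentation of $H$. Let $h_n\colon K_0(F_n)\to H$ be the canonical map, and fix a lift $g_n\colon K_0(F_n)\to\widetilde G$. We require
\begin{equation}\label{eq:bdry}
 (\varphi_n)_*-(\varphi_n^0)_*=h_n\bmod\rho(G)\qquad\text{as maps }K_0(F_n)\to K_0(V^b).
\end{equation}
For any $F_n$ such a $\varphi_n$ exists, since each class in $K_0(V^b)$ has the form $[p]-[\epsilon(p)]$ with $p$ a projection over some $(V_m^b)^+$. Padding preserves \eqref{eq:bdry}.

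Suppose that $T=T_n$ has been constructed. We drop the index $n$ and use primes for the next stage.

\emph{Step 1: the quotient.} Choose a finite-dimensional representation $\sigma$ of $T$ with $\|\sigma(x)\|\ge\|x\|/2$ for $x\in\Fs_n$. It is homotopic to $\bar\sigma\pi$ for a representation $\bar\sigma$ of $F$. Pass to a stage of $H$ for which all multiplicities exceed those of $\bar\sigma$. The connecting map is then induced by an embedding $\gamma\colon F\to F'$ whose components in the simple summands of $F'$ have the form $\bar\sigma\oplus\gamma_j$. Let $\chi\colon T\to F'$ have components $\chi_j=\sigma\oplus\gamma_j\pi$. There is a homotopy $(\chi^s)$ from $\chi^0=\gamma\pi$ to $\chi^1=\chi$.

\emph{Step 2: a map of extensions.} Choose $\varphi'$ satisfying \eqref{eq:bdry}, with $m'>m$ large. The map $y=g-g'\gamma_*$ takes values in $\ker\rho=K_0(SV^a)$. Choose a homomorphism $\ell\colon F\to M_e((SV^a_{m'})^+)$ with $\ell_*-(\epsilon\ell)_*=y$, and regard it as a loop $(\ell_t)$ with $\ell_0=\ell_1$ scalar.

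For large $m'$, the homomorphisms $\varphi\oplus\varphi^0\oplus\ell_0$ and $\varphi'\gamma$ induce maps into $K_0(V^b_{m'})\oplus\Z$ with the same first component, by \eqref{eq:bdry}. After padding $\varphi'$, we can add a scalar representation $\theta$ to the former so that the second components agree too. Two homomorphisms from $F$ which agree on $K_0$ become conjugate, by a unitary in the identity component, once a large faithful scalar representation and zero representations are added. Since $\gamma$ is injective, further padding supplies these summands. Enlarging $\theta$, we obtain a path $(u_t)$ of unitaries over $(V^b_{m'})^+$ with
\[
 u_1(\varphi\oplus\varphi^0\oplus\ell_0\oplus\theta)u_1^*=\varphi'\gamma,\qquad u_0=\epsilon(u_1).
\]
Define an embedding $\lambda\colon T\to T(\varphi')$ by $\lambda(f,a)=(\hat f,\gamma(a))$, where
\begin{equation}\label{eq:lambda}
 \hat f(t)=u_t\bigl(f(t)\oplus\epsilon(f(1-t))\oplus\ell_t(a)\oplus\theta(a)\bigr)u_t^* .
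\end{equation}

\emph{Step 3: a deformation.} For $x=(f,a)$, let $\check f$ be the concatenation of the three paths
\[
 s\mapsto\varphi'^0(\chi^{1-s}(x)),\qquad\hat f,\qquad s\mapsto\varphi'(\chi^s(x)).
\]
Then $x\mapsto(\check f,\chi(x))$ is an embedding $T\to T(\varphi')$. Shortening the homotopy $(\chi^s)$ and reparametrizing shows that it is homotopic to $\lambda$.

\emph{Step 4: a final padding.} Let $d'$ be the present matrix size of $\varphi'$, and let $e_1'$ be a minimal projection in the first summand of $F'$. Choose $N$ with
\begin{equation}\label{eq:N}
 \frac{2d'}N\,h'([e_1'])\le\frac1n\qquad\text{on }\Delta .
\end{equation}
Obtain $\varphi_{n+1}$ by padding $\varphi'$ with $N$ copies of each irreducible representation of $F'$. Let $\psi_n$ and $\lambda_n$ be the maps of Steps~3 and~2, respectively, followed by the padding embedding. They are homotopic, and $\lambda_n$ still has the form \eqref{eq:lambda}. Finally, put $J=\varinjlim(T_n,\psi_n)$.
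\end{example}

\begin{proposition}\label{prop:J}
The algebra $J$ is simple, and its invariant is isomorphic to that of $I$.
\end{proposition}

\begin{proof}
\emph{Simplicity.} By Step~4, the composition of $\psi_n$ with any irreducible representation of $T_{n+1}$ contains some $\chi_j$, and hence contains $\sigma$. If $L$ is a proper ideal of $J$, then $T_{n+1}\not\subset L$ for large $n$. Therefore $\|x+L\|\ge\|x\|/2$ for $x\in\Fs_n$. By density, $L=0$.

\emph{$K$-theory.} We may compute with the maps $\lambda_n$, which preserve the kernels of $\pi$. In $KK$-theory this kernel is $SV_{m_n}\oplus S\CC$. By \eqref{eq:lambda}, the map $\lambda_n$ induces the inclusion on the first summand. It induces zero on the second, where the reversed path cancels the original one. The limit of the six-term sequences is thus
\[
 0\to\ker\rho\to K_0(J)\xrightarrow{\ \Pi\ }H\to K_1(I)\oplus H/\rho(G)\to K_1(J)\to0,
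\]
where $\Pi$ equals $h_n\pi_*$ on $K_0(T_n)$. By \eqref{eq:bdry}, the map out of $H$ is the quotient map onto the second summand, up to sign. Hence $K_1(J)\cong K_1(I)$, and $\Pi$ has image $\rho(G)$.

Modulo $V^b$, the function $f$ in an element of $T_n$ is a loop. This gives a homomorphism from $T_n$ to matrices over $C(\T,(V^a)^+)$. The $K_0$-group of the latter algebra is the direct sum of $K_0(SV^a)=\ker\rho$ and the classes of constant loops. Let $r_n\colon K_0(T_n)\to\ker\rho$ be the resulting map to the first summand. Modulo $V^b$, the path $(u_t)$ is a loop of scalar unitaries, so \eqref{eq:lambda} gives
\[
 r_{n+1}(\lambda_n)_*=r_n+(g_n-g_{n+1}\gamma_*)\pi_* .
\]
The maps $r_n+g_n\pi_*$ are therefore compatible. They define $\Phi\colon K_0(J)\to\widetilde G$, which is the identity on $\ker\rho$ and satisfies $\tilde\rho\Phi=\Pi$. It follows that $\Phi$ is an isomorphism onto $\tilde\rho^{-1}(\rho(G))=G$.

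\emph{Traces.} Choose a minimal projection $e_i$ in each simple summand of $F_n$. Let $b_n\colon K_0(F_n)\to T_n$ be the additive map with
\[
 b_n([e_i])=\bigl((1-t)\varphi_n^0(e_i)+t\varphi_n(e_i),\ e_i\bigr).
\]
Since $V_{m_n}$ is a suspension, each $\omega$ in \eqref{eq:irr} is homotopic to a multiple of $\epsilon$. So the representation \eqref{eq:irr} gives $b_n([e_i])$ the trace $\dim\omega\cdot\rank\varphi_n^0(e_i)$. Thus $\Tr\kappa(b_n(z))$ is an integer for every finite-dimensional representation $\kappa$, and it depends only on the homotopy class of $\kappa$. We deduce that
\begin{equation}\label{eq:b}
 \tau_*(x)=\tau(b_n(\pi_*x)),\qquad\tau(\psi_nb_n(z))=\tau(b_{n+1}(\gamma_*z))
\end{equation}
for $x\in K_0(T_n)$, $z\in K_0(F_n)$ and $\tau=\Tr\circ\kappa$, where $\kappa$ is a representation of $T_n$ or $T_{n+1}$ respectively. Indeed, all terms are homotopy invariant, so we may assume that $\kappa$ factors through $\pi$. The first identity is then clear, and the second holds because $\pi\psi_n=\chi$ is homotopic to $\gamma\pi$.

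Every $\tau\in\TT(T_n)$ is an integral of the traces $\Tr\circ\kappa$ against a measure on the spectrum \cite[8.8.5]{Dix}. Let $D_n$ bound the dimensions of the irreducible representations, and put $c_n=\sum_ib_n([e_i])$. In each irreducible representation, $c_n$ has trace at least $1$, so $(c_n-1/(2D_n))_+$ has trace at least $1/(2D_n)$. Consequently
\begin{equation}\label{eq:norm}
 \|\tau\|\le2D_n^2\,\tau\bigl((c_n-1/(2D_n))_+\bigr)<\infty ,
\end{equation}
and \eqref{eq:b} holds for all these traces. By \cite[Theorem~3.11]{ERS}, the elements of $\TT(J)$ correspond to the compatible sequences of bounded traces on the $T_n$.

By \eqref{eq:b}, the formula $\Theta(\tau)(h_n(z))=\tau(b_n(z))$ defines a positive homomorphism $\Theta(\tau)\colon H\to\R$, and
\[
 \tau_*=\Theta(\tau)\circ\Pi=\Theta(\tau)\circ\rho\circ\Phi .
\]
We obtain an affine map $\Theta\colon\TT(J)\to\TT(I)$ which respects the pairings. It is continuous, since \eqref{eq:norm} shows that a convergent net in $\TT(J)$ is eventually bounded on $T_n$, and so converges pointwise there.

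To see that $\Theta$ is onto, let $s\colon H\to\R$ be positive. Let $\tau_n$ be the trace on $T_n$ which factors through $F_n$ and induces $s\circ h_n$. For $k\le n$ we have $\tau_n(b_k(z))=s(h_k(z))$. By \eqref{eq:norm}, the restrictions of the $\tau_n$ to $T_k$ are uniformly bounded. A diagonal limit gives $\tau$ with $\Theta(\tau)=s$.

To see that $\Theta$ is injective, let $x\in T_n$ be a contraction, and let $e'_j$ be the chosen minimal projections of $F_{n+1}$. For every irreducible representation $\kappa$ of $T_{n+1}$ we have
\[
 \Bigl|\Tr\kappa(\psi_n(x))-\sum_j\Tr\chi_j(x)\,\Tr\kappa(b_{n+1}([e'_j]))\Bigr|
 \le\frac{2d'}N\Tr\kappa(b_{n+1}([e'_1])).
\]
Indeed, the left side is zero if $\kappa$ factors through $\pi$. If $\kappa$ has the form \eqref{eq:irr}, the contributions of the final padding cancel. What remains is $|\Tr\omega(\check f(t))-\dim\omega\cdot\Tr\varphi'^0(\chi(x))|\le2d'\dim\omega$, while $\Tr\kappa(b_{n+1}([e_1']))\ge N\dim\omega$. Integrating and using \eqref{eq:N}, we find for $s=\Theta(\tau)$ that
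\[
 \Bigl|\tau(x)-\sum_j\Tr\chi_j(x)\,s(h_{n+1}([e_j']))\Bigr|\le\frac{s(1)}n .
\]
Since $x$ also lies in all later stages, $s$ determines $\tau$. Both cones have compact bases, so the continuous affine bijection $\Theta$ is a homeomorphism.
\end{proof}

\begin{proposition}\label{prop:realize}
There is an increasing sequence of subhomogeneous subalgebras $I_n\subset I$, with dense union, having the following property. If $\alpha\in KK(SB,I)$ and $\tau_*\circ\alpha_*=0$ on $K_0(SB)$ for all $\tau\in\TT(I)$, then $\alpha$ is the class of a homomorphism $SB\to I_n$ for some $n$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:J} and~\ref{prop:class}, we may identify $I$ with $J\otimes\Zs\otimes\K$. Write $\Zs$ as the closure of an increasing union of unital dimension drop algebras $Z_n$, and put $I_n=T_n\otimes Z_n\otimes M_n$. The embedding $x\mapsto x\otimes1\otimes e_{11}$ of $J$ is a $KK$-equivalence and identifies the trace cones. So it suffices to prove the property for $T_n\subset J$.

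Let $D=\varinjlim F_n$. The functor $KK(SB,-)$ commutes with inductive limits. Computing with the maps $\lambda_n$ as before, we obtain an exact sequence
\[
 KK(SB,SV)\longrightarrow KK(SB,J)\longrightarrow KK(SB,D).
\]
Since $K_0(D)=H$ is divisible and $K_1(D)=0$, the UCT identifies the last group with $\Hom(K_0(SB),H)$. The image of $\alpha$ there is $\Pi\circ\alpha_*$. It is zero, because $\tau_*=\Theta(\tau)\circ\Pi$ and positive homomorphisms separate the points of $H$. Hence $\alpha$ comes from $KK(SB,SV)$. By Lemma~\ref{lem:V}, it is the class of a homomorphism $SB\to SV_{m_n}$ followed by the corner embedding $SV_{m_n}\to T_n$.
\end{proof}

\section{Full extensions and the index map}\label{sec:full}

The following lemma adapts the proof of \cite[Lemma~2.13]{Eck} to ideals which need not contain projections.

\begin{lemma}\label{lem:eck}
Let $E$ be a unital $C^*$-algebra of finite decomposition rank, and let $I$ be an ideal. Then $\tau_*\circ\delta_1=0$ for every $\tau\in\TT(I)$.
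\end{lemma}

\begin{proof}
Passing to matrices, it suffices to consider a unitary $u\in E/I$. Lift it to a contraction $x_0$ and put $x=x_0k(x_0^*x_0)$, where $k(t)=\min\{\sqrt2,t^{-1/2}\}$. Then $x$ lifts $u$, and
\[
 a=1-x^*x=(1-2x_0^*x_0)_+,\qquad b=1-xx^*=(1-2x_0x_0^*)_+
\]
have local units in the Pedersen ideal of $I$. The standard projection representing the index has diagonal entries $xx^*$ and $1-x^*x$, so $\tau_*(\delta_1[u])=\tau(a)-\tau(b)$.

By \cite[Proposition~2.5]{Eck}, there are contractions $z_{i,m}\in E$, $0\le i\le\dr(E)$, with $\sum_iz_{i,m}^*z_{i,m}\to a$ and $\sum_iz_{i,m}z_{i,m}^*\to b$. Let $c$ be a positive contraction in the Pedersen ideal of $I$ with $ca=a$. Then $z_{i,m}(1-c)\to0$. The functional $\tau(c\,\cdot\,c)$ is bounded on $E$, so lower semicontinuity gives
\[
 \tau(b)\le\liminf_m\sum_i\tau(z_{i,m}c^2z_{i,m}^*)=\lim_m\sum_i\tau(cz_{i,m}^*z_{i,m}c)=\tau(a).
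\]
By symmetry, $\tau(a)=\tau(b)$.
\end{proof}

\begin{proposition}\label{prop:ash}
In the setting of Theorem~\ref{thm:D}, suppose that $B$ is subhomogeneous with finitely generated $K$-theory and that {\rm(iii)} holds. Then $E$ is ASH.
\end{proposition}

\begin{proof}
Put $CB=C_0((0,1],B)$. The extension $0\to SB\to CB\to B\to0$ has an invertible class $\partial\in KK^1(B,SB)$. Write the class of $E$ as $\alpha\circ\partial$, with $\alpha\in KK(SB,I)$. The image of $K_0(SB)$ under $\alpha_*$ is the image of $\delta_1$. By (iii) and Proposition~\ref{prop:realize}, after renumbering, $\alpha$ is the class of a homomorphism $\phi\colon SB\to I_1$.

Let $\omega=\bigoplus_j\omega_j$ be a faithful representation of $B$ on $\ell^2$ which is a sum of finite-dimensional representations. We repeat each of them infinitely often and include a zero representation among them. Consider the Hilbert $I$-module
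\[
 \mathcal E=\overline{\phi(SB)I}\oplus(\ell^2\otimes I).
\]
By Kasparov's stabilization theorem and the stability of $I$, we have $\mathcal E\cong I$, and hence $\K(\mathcal E)\cong I$. The nondegenerate action of $SB$ on the first summand extends to $CB$. Let $f\in CB$ act on the second summand as $\omega(f(1))\otimes1$. This defines $\Lambda\colon CB\to\mathcal L(\mathcal E)$ with $\Lambda^{-1}(\K(\mathcal E))=SB$. Thus
\[
 E'=\K(\mathcal E)+\Lambda(CB)
\]
is an extension of $B$ by $I$. The summand $\omega\otimes1$ makes it unitizably full. The map $\Lambda$ is a morphism of extensions which is the identity on $B$ and has class $[\phi]$ on $SB$. By naturality, the class of $E'$ is $\alpha\circ\partial$.

Put $d_n=\dim(\omega_1\oplus\dots\oplus\omega_n)$ and
\[
 \mathcal E_n=\overline{\phi(SB)I_n}\oplus(\CC^{d_n}\otimes I_n).
\]
The algebras $\K(\mathcal E_n)\subset\K(\mathcal E)$ are increasing and have dense union. Each is isomorphic to a subalgebra of $M_{1+d_n}(I_n)$ and so is subhomogeneous. Since $\Lambda(CB)$ leaves $\mathcal E_n$ invariant, $\K(\mathcal E_n)+\Lambda(CB)$ is an extension of a quotient of $CB$ by $\K(\mathcal E_n)$. It is therefore subhomogeneous, and $E'$ is ASH.

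Let $\beta$ be the Busby invariant of $E$. Then $\beta\oplus0$ is unitizably full and has the same class. Proposition~\ref{prop:absorb} gives
\[
 \begin{pmatrix}E&I\\I&I\end{pmatrix}\cong E'.
\]
So $E\cong pE'p$ for a projection $p\in E'$. This projection is equivalent to one in a finite stage of $E'$, and hence $E$ is ASH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $E$ is locally subhomogeneous, then so is $E\otimes\Zs$, and Proposition~\ref{prop:enst}(i) gives (ii). If (ii) holds, apply Lemma~\ref{lem:eck} to the ideal $I\otimes\Zs$ of $E\otimes\Zs$ and the traces $\tau\otimes\tau_{\Zs}$. Naturality of the index map gives (iii).

Assume (iii), and let $\Fs\subset E$ be finite and $\varepsilon>0$. By Proposition~\ref{prop:enst}(ii), the image of $\Fs$ lies within $\varepsilon$ of a subhomogeneous subalgebra $B_0\subset B$ with finitely generated $K$-theory. We may also ask that $B_0$ nearly contain $1_B$, and then it contains $1_B$. The preimage $E_0$ of $B_0$ is a unital norm-full extension of $B_0$ by $I$, and its index map factors through $\delta_1$. By Proposition~\ref{prop:ash}, the algebra $E_0$ is ASH. Since $\Fs$ lies within $\varepsilon$ of $E_0$, this proves (i).
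\end{proof}

\end{document}
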